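\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bp}{\mathbf{p}}
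\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dR}{d_{\RR}}
\newcommand{\dC}{d_{\CC}}
\newcommand{\dB}{d_{\mathrm{B}}}
\DeclareMathOperator{\tr}{tr}

\title[An algebraic Whitney theorem]{An algebraic Whitney theorem for\\ point configurations near hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14Q30, 14P05, 14N20, 41A17, 52A35, 68W25}
\keywords{Point configuration, hypersurface, noisy interpolation, finiteness principle, Bernstein inequality, approximation algorithm.}

\begin{document}

\begin{abstract}
We study the least degree of a hypersurface passing within distance $\eps$ of $n$ given points of $\RR^r$. We prove that a weighted Bernstein inequality determines this degree up to a factor depending only on $r$. This yields a Whitney-type finiteness principle and a deterministic polynomial time algorithm which finds a hypersurface of optimal degree up to that factor, also in the presence of outliers. Finding the optimal degree exactly is NP-hard already in the plane. These results answer a question of Caminata, Moon, and Schaffler.
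\end{abstract}

\maketitle

\section{Introduction}

Let $\bp=(p_1,\ldots,p_n)$ be a configuration of points of $\RR^r$, let $\eps>0$, and let $\KK$ be $\RR$ or $\CC$. This paper is about the number
\[
d_{\KK}(\bp,\eps):=\min\left\{\deg F\;\middle|\;
\begin{array}{l}
0\neq F\in\KK[x_1,\ldots,x_r]\text{ has a zero in }\KK^r\\
\text{within distance $\eps$ of each }p_i
\end{array}\right\}.
\]
Let $X_{r,d,n}\subseteq(\PP^r)^n$ be the variety of configurations contained in some hypersurface of degree $d$. Then $d_{\KK}(\bp,\eps)$ is the first $d$ for which $\bp$ can be moved into $X_{r,d,n}(\KK)$ by displacing each point by at most $\eps$. We want to characterize this number and to compute it.

\subsection{Motivation from noisy data}

Caminata, Moon, and Schaffler \cite{CMS22} described $X_{r,d,n}$ by the maximal minors of the multi-Veronese matrix, and proved that it is an irreducible, normal, Cohen--Macaulay variety. The problem that motivates their work, and that they leave open, concerns points that are only known approximately.

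\begin{question}[{\cite[Question~1.1]{CMS22}}]\label{que:main}
For which $d$ is a given point cloud close to $X_{r,d,n}$? Is there an effective way of finding the least such $d$, together with an equation of the hypersurface?
\end{question}

They propose this as an algebraic version of Whitney's extension problem. For $C^m$ functions on finite sets, the solution of that problem has two parts. Fefferman's finiteness principle \cite{Fef05} says that the least norm of an interpolant is determined, up to a constant factor, by subsets of bounded size. The algorithms of Fefferman and Klartag \cite{FK09} compute an interpolant that is optimal up to a constant factor. We prove the two corresponding statements for hypersurfaces, with the degree in the role of the norm.

Fitting algebraic equations to inexact data has a long history. Taubin \cite{Tau91} replaces the distance from a hypersurface by a first order approximation and solves an eigenvalue problem. The algorithms for approximate vanishing ideals \cite{AFT08,HKPP09,KH19} produce polynomials that are small on the data, for various normalizations. Closest to Question~\ref{que:main} is the work of Fassino and Torrente \cite{FT10}, who look for a polynomial of low degree whose zero locus is near the points. For fixed degree, the problem is studied by algebraic methods in \cite{BKSW18,Gaf20}, and statistical tests are given in \cite{LRST25,Tam26}. To our knowledge, no polynomial time method was known to reach the prescribed distance with a degree within a bounded factor of the optimal one, and no finiteness principle was known.

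\subsection{An algebraic Whitney theorem}

Throughout, $c_r=2^{O(r)}$ is the explicit constant in \eqref{eq:constants}. It does not depend on $n$, $d$, $\eps$, or the position of the points.

\begin{theoremletter}[Theorem~\ref{thm:algorithm}]\label{thmA}
Fix $r\geq2$. There are deterministic polynomial time algorithms that, for $\bp\in(\QQ^r)^n$ and rational $\eps>0$ written in binary, do the following.
\begin{enumerate}
\item Find a nonzero $F\in\QQ[x_1,\ldots,x_r]$ of degree at most $c_r\,\dC(\bp,\eps)$ that has a real zero within $\eps$ of every $p_i$.
\item Given also $d\geq1$, find a nonzero $F\in\QQ[x_1,\ldots,x_r]$ of degree at most $c_rd$ that has a real zero within $\eps$ of all but $4(r+1)t$ of the points. Here $t$ is the least number of points that a complex hypersurface of degree at most $d$ leaves at distance greater than $\eps$.
\end{enumerate}
\end{theoremletter}

The distance $\eps$ is not relaxed. Since $\dC\leq\dR$, the output competes with both real and complex hypersurfaces. Unless $\mathrm{P}=\mathrm{NP}$, the factor $c_r$ in (1) cannot be replaced by $1$ with $\dR$ in place of $\dC$.

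\begin{theoremletter}[Theorem~\ref{thm:hardness}]\label{thmB}
Deciding whether $\dR(\bp,\eps)\leq d$ is NP-hard, already for $r=2$.
\end{theoremletter}

The finiteness principle holds for arbitrary subsets of $\RR^r$.

\begin{theoremletter}[Theorem~\ref{thm:finiteness}]\label{thmC}
Let $E\subseteq\RR^r$, $d\geq1$, and $\eps>0$. Suppose that every subset of $E$ with at most $\binom{r+2d}{r}$ points lies within $\eps$ of a real or complex hypersurface of degree at most $d$. Then all of $E$ lies within $\eps$ of a real hypersurface of degree at most $c_rd$.
\end{theoremletter}

The number $\binom{r+2d}{r}$ is optimal up to a factor $2^r$, and a loss in the degree cannot be avoided (Remark~\ref{rmk:sharp}).

\subsection{Bernstein inequalities and the distance from $X_{r,d,n}$}

Theorems~\ref{thmA} and \ref{thmC} come from a duality. Call $a=(a_1,\ldots,a_n)\in\RR_{\geq0}^n$ a \emph{Bernstein weight} of degree $d$ for $(\bp,\eps)$ if
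\begin{equation}\label{eq:bernstein}
4\eps^2\sum_i a_i|\nabla H(p_i)|^2<\sum_i a_iH(p_i)^2
\end{equation}
for every nonzero real polynomial $H$ of degree at most $d$. This is a linear matrix inequality in $a$. By Taylor's formula, such a weight prevents any hypersurface of degree $d$ from passing near all the points. We prove that this is essentially the only obstruction.

\begin{theoremletter}[Theorem~\ref{thm:duality}]\label{thmD}
Let $\dB(\bp,\eps)$ be the least degree in which there is no Bernstein weight. Then
\[
\dB(\bp,\eps)\leq\dC(\bp,\eps)\leq\dR(\bp,\eps)\leq c_r\,\dB(\bp,\eps).
\]
\end{theoremletter}

In particular, the real and the complex problems have comparable answers. We also obtain a degree reduction theorem without logarithmic loss, and a version of Boole's lemma in several variables (Section~\ref{sec:applications}).

Let us outline the proof of the last inequality. If there is no Bernstein weight, convex duality gives a tuple of polynomials whose gradients are large compared with their values at every $p_i$. Two difficulties remain. First, a large gradient may come from exponential growth and not from a nearby zero. We deal with this by using the fact that differentiation is nilpotent on polynomials, and obtain a tuple whose map to projective space has large derivative at every $p_i$. This derivative measures the density of zeros of a random combination of the tuple \cite{EK95}. Second, the tuple is long, and a random combination misses some of the points. We replace it by a tuple whose length depends only on $r$, built by an iteration along syzygies. Real zeros then come from the intermediate value theorem.

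Several ingredients have known sources. The identity for nilpotent operators in Lemma~\ref{lem:nilpotent} is classical in the theory of Volterra operators \cite{GK70}, and our comparisons of traces are in the spirit of Landau \cite{Lan67}. Optimizing over short tuples is the Burer--Monteiro method \cite{BM03}. Its behavior for sums of squares, and the role of syzygies there, were studied in \cite{LYP22,BSVZ24}. Moving inside a subspace provided by a dimension count is familiar from discrepancy theory \cite{BF81}. Outliers are removed by the local ratio technique \cite{BE85}, and the hardness proof realizes geometrically an argument of Poljak and Rohn \cite{PR93}.

\subsection{Structure of the paper}

Section~\ref{sec:weights} proves the lower bounds given by Bernstein weights. Section~\ref{sec:twisted} contains the trace inequalities, which are used in Section~\ref{sec:construction} to construct the hypersurface and prove Theorem~\ref{thmD}. Theorems~\ref{thmA} and \ref{thmB} are proved in Section~\ref{sec:complexity}. Section~\ref{sec:applications} contains Theorem~\ref{thmC}, further applications, and the case of projective space. Appendix~\ref{sec:appendix} collects elementary facts on quadratic forms and interpolation.

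\subsection*{Conventions}

We assume $r\geq2$. Distances are Euclidean, in $\RR^r$ or $\CC^r$, and ``within $\eps$'' means at distance at most $\eps$. Points of a configuration may be repeated, and $[n]:=\{1,\ldots,n\}$. We write $V_d$ for the space of real polynomials of degree at most $d$ in $r$ variables, and $b(r,d):=\binom{r+d}{d}$ for its dimension. From $b(r,d)=\prod_{j=1}^r(d+j)/j$ we get
\begin{equation}\label{eq:dimensions}
b(r,D-e)\geq\Big(1-\frac{re}{D}\Big)b(r,D),\qquad b(r,\lambda D)\leq\lambda^r\,b(r,D)
\end{equation}
for integers $D,\lambda\geq1$ and $0\leq e\leq D$. Inequalities between quadratic forms are meant pointwise, and $\tr_Aq$ is the trace of a form $q$ relative to a positive definite form $A$ (see Appendix~\ref{sec:appendix}).

\section{Bernstein weights}\label{sec:weights}

A Bernstein weight of degree $d$ is also one of every smaller degree. There is always one of degree $0$, so $\dB(\bp,\eps)\geq1$.

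\begin{example}
If $\bp\in X_{r,d,n}$, then a polynomial vanishing on $\bp$ violates \eqref{eq:bernstein} for every $a$. If $\bp\notin X_{r,d,n}$, then $\sum_iH(p_i)^2$ is positive definite on $V_d$, and $(1,\ldots,1)$ is a Bernstein weight for small $\eps$. So, as $\eps\to0$, the existence of a Bernstein weight becomes the rank condition on the multi-Veronese matrix from \cite{CMS22}.
\end{example}

\begin{example}\label{ex:power}
A polynomial that violates \eqref{eq:bernstein} need not have zeros near the points. For instance, $H=x_1^d$ satisfies $|H|\leq\eps|\nabla H|$ on the whole slab $|x_1|\leq d\eps$, while it vanishes only on a hyperplane.
\end{example}

\begin{lemma}\label{lem:taylor}
Let $a$ be a Bernstein weight of degree $D$. On $V_D\otimes\CC$, put $B_i(H):=a_i|H(p_i)|^2$ and $B:=\sum_iB_i$. Then $B$ is positive definite, and there are Hermitian forms $R_i\geq0$ such that $\sum_iR_i\leq B/2$, and such that $B_i(H)\leq R_i(H)$ whenever $H$ has a complex zero within $\eps$ of $p_i$.
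\end{lemma}

\begin{proof}
Inequality \eqref{eq:bernstein} extends to complex polynomials by taking real and imaginary parts, so $B$ is positive definite. Put
\[
|\nabla^lH|^2:=\sum_{j_1,\ldots,j_l}|\partial_{j_1}\cdots\partial_{j_l}H|^2.
\]
Applying \eqref{eq:bernstein} to the derivatives of $H$ gives $(2\eps)^{2l}\sum_ia_i|\nabla^lH(p_i)|^2\leq B(H)$ for all $l$. Let $\gamma:=\sum_{l\geq1}2^{-l}/l!=e^{1/2}-1$ and define
\[
R_i(H):=\gamma\, a_i\sum_{l\geq1}\frac{2^{-l}}{l!}(2\eps)^{2l}|\nabla^lH(p_i)|^2.
\]
Then $\sum_iR_i\leq\gamma^2B\leq B/2$. If $H$ has a zero within $\eps$ of $p_i$, Taylor's formula gives
\[
|H(p_i)|\leq\sum_{l\geq1}\frac{2^{-l}}{l!}(2\eps)^l|\nabla^lH(p_i)|,
\]
and $B_i(H)\leq R_i(H)$ follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{definition}
A \emph{fractional cover} of $(\bp,\eps)$ is a finite family of nonzero complex polynomials $F_j$ with weights $w_j\geq0$ such that, for each $i$, the $F_j$ having a zero within $\eps$ of $p_i$ have total weight at least $1$. Its \emph{degree} is $\sum_jw_j\deg F_j$.
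\end{definition}

\begin{proposition}\label{prop:lowerbound}
We have $\dB(\bp,\eps)\leq\dC(\bp,\eps)$. Moreover, $\dB(\bp,\eps)\leq3r\tau$ if $(\bp,\eps)$ has a fractional cover of degree $\tau$.
\end{proposition}

\begin{proof}
Let $a$ be a Bernstein weight of degree $D$, and use the notation of Lemma~\ref{lem:taylor}. If $F\in V_D\otimes\CC$ has a zero within $\eps$ of every $p_i$, then $B(F)\leq B(F)/2$, so $F=0$. This proves the first claim.

For the second, assume $D\geq1$ and let $N:=b(r,D)$. Choose $u_{ij}\in[0,1]$ with $\sum_jw_ju_{ij}=1$, and with $u_{ij}=0$ unless $F_j$ has a zero within $\eps$ of $p_i$. The form $q_j:=\sum_iu_{ij}(B_i-R_i)$ satisfies $q_j\leq B$, and it is nonpositive on the multiples of $F_j$. By \eqref{eq:dimensions} these form a subspace of codimension at most $rN\deg F_j/D$, which is therefore an upper bound for $\tr_Bq_j$. Hence
\[
\frac N2\leq\tr_B\Big(B-\sum_iR_i\Big)=\sum_jw_j\tr_Bq_j\leq\frac{rN\tau}{D}.
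\]
So $D\leq2r\tau$. Since $\tau\geq1$, we get $\dB(\bp,\eps)\leq2r\tau+1\leq3r\tau$.
\end{proof}

\begin{lemma}\label{lem:support}
If there is a Bernstein weight of degree $d$, then there is one with at most $b(r,2d)$ nonzero entries.
\end{lemma}

\begin{proof}
For $x\in\RR^r$, consider the form $q_x(H):=H(x)^2-4\eps^2|\nabla H(x)|^2$ on $V_d$. The map $x\mapsto q_x$ is polynomial of degree at most $2d$, so the $q_x$ span a space of dimension at most $b(r,2d)$. By Carath\'eodory's theorem for cones, the positive definite form $\sum_ia_iq_{p_i}$ is a nonnegative combination of at most $b(r,2d)$ of the $q_{p_i}$.
\end{proof}

\section{Twisted Bernstein inequalities}\label{sec:twisted}

We fix the following constants:
\begin{equation}\label{eq:constants}
\theta:=32(r+1),\qquad k:=2^{r+1}\theta,\qquad c_r:=200\,r^5k^3\theta.
\end{equation}
The numbers $\dB$, $\dC$, and $\dR$ do not change if $\bp$ and $\eps$ are dilated by the same factor.

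\begin{assumption}\label{ass:scale}
In this section and the next, $\eps=1/(2\theta)$. Thus \eqref{eq:bernstein} reads $\sum_ia_i|\nabla H(p_i)|^2<\theta^2\sum_ia_iH(p_i)^2$.
\end{assumption}

To discount the growth seen in Example~\ref{ex:power}, we allow an arbitrary logarithmic derivative to be subtracted at each point.

\begin{notation}\label{not:forms}
Given weights $a_i\geq0$ and vectors $\beta_i\in\RR^r$, we put
\[
B_i(H):=a_iH(p_i)^2,\qquad T_i(H):=a_i|\nabla H(p_i)-H(p_i)\beta_i|^2,
\]
and $T_i^0(H):=a_i|\nabla H(p_i)|^2$. We denote their sums over $i$ by $B$, $T$, and $T^0$.
\end{notation}

\subsection{Two trace inequalities}

The first one says that, on average, the twist cannot help much.

\begin{lemma}\label{lem:nilpotent}
If $B$ is positive definite on $V_D$, then $\tr_BT^0\leq2\tr_BT$.
\end{lemma}

\begin{proof}
Give $V_D$ the inner product defined by $B$, and let $\|\cdot\|$ be the Hilbert--Schmidt norm of operators on $V_D$. Then $\tr_BT^0=\sum_j\|\partial_j\|^2$. Define an operator $L_j$ by
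\[
\langle L_jH,H'\rangle=\sum_ia_i\big(\partial_jH(p_i)-\beta_{ij}H(p_i)\big)H'(p_i).
\]
By Cauchy--Schwarz, $\sum_jB(L_jH)\leq T(H)$, so $\sum_j\|L_j\|^2\leq\tr_BT$. The operator $\partial_j-L_j$ is self-adjoint. As $\partial_j$ is nilpotent, we have $\tr(\partial_j^2)=0$, and therefore
\[
2\|\partial_j\|^2=\|\partial_j-\partial_j^*\|^2=\|L_j-L_j^*\|^2\leq4\|L_j\|^2.\qedhere
\]
\end{proof}

Now let $(F_\alpha)$ be a finite tuple in $V_e$, not all zero, with $e\leq D$. For a form $q$ on $V_D$, define a form on $V_{D-e}$ by
\begin{equation}\label{eq:prime}
q'(H):=\sum_\alpha q(F_\alpha H).
\end{equation}
If $q$ is positive definite, then so is $q'$.

\begin{lemma}\label{lem:trace}
Let $A$ be positive definite on $V_D$. Let $q\geq0$ be a form that depends only on the value and the gradient of its argument at one point. Then $\tr_{A'}q'\leq(r+1)\tr_Aq$.
\end{lemma}

\begin{proof}
From $q\leq(\tr_Aq)A$ we get $q'\leq(\tr_Aq)A'$. The form $q'$ also depends only on the value and the gradient at that point, so its rank is at most $r+1$.
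\end{proof}

\subsection{Consequences of the absence of a Bernstein weight}

\begin{proposition}\label{prop:twisted}
Let $d\geq1$, and suppose that $\bp$ has no Bernstein weight of degree $d$. Then there is a finite tuple $(F_\alpha)$ in $V_{2rd}$, not all zero, such that
\begin{equation}\label{eq:twisted}
\sum_\alpha|\nabla F_\alpha(p_i)-F_\alpha(p_i)\beta|^2\geq\theta\sum_\alpha F_\alpha(p_i)^2
\quad\text{for all $i$ and all }\beta\in\RR^r.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:alternative} there is a tuple $(f_\alpha)$ in $V_d$, not all zero, with
\begin{equation}\label{eq:untwisted}
\sum_\alpha|\nabla f_\alpha(p_i)|^2\geq\theta^2P(p_i)\quad\text{for all }i,\qquad\text{where }P:=\sum_\alpha f_\alpha^2.
\end{equation}
Put $e:=2rd$, $N:=b(r,e)$, and $N':=b(r,e-d)$, so that $N\leq2N'$ by \eqref{eq:dimensions}. Suppose that the conclusion fails. By Lemma~\ref{lem:alternative} again, after repeating some of the points, there are $a_i\geq0$ and $\beta_i$ such that $T-\theta B$ is negative definite on $V_e$. In particular $B$ is positive definite, and Lemma~\ref{lem:nilpotent} gives
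\begin{equation}\label{eq:first}
\tr_BT^0\leq2\theta N.
\end{equation}

We use \eqref{eq:prime} with the tuple $(f_\alpha)$. Let $\widetilde B$, $\widetilde T$, $\widetilde T^0$ be the forms of Notation~\ref{not:forms} on $V_{e-d}$ for the data
\[
\widetilde a_i:=a_iP(p_i),\qquad\widetilde\beta_i:=\beta_i-\frac{\nabla P(p_i)}{2P(p_i)},
\]
with $\widetilde\beta_i:=0$ if $P(p_i)=0$. Then $\widetilde B=B'$. At a point $p_i$ with $P(p_i)\neq0$ we have
\[
\sum_\alpha f_\alpha\big(\nabla(f_\alpha H)-f_\alpha H\beta_i\big)=P\cdot\big(\nabla H-H\widetilde\beta_i\big).
\]
By Cauchy--Schwarz, this implies $\widetilde T\leq T'\leq\theta B'$. A second application of Lemma~\ref{lem:nilpotent} gives
\begin{equation}\label{eq:second}
\tr_{B'}\widetilde T^0\leq2\theta N'.
\end{equation}
Finally, \eqref{eq:untwisted} and the identity $H\nabla f_\alpha=\nabla(f_\alpha H)-f_\alpha\nabla H$ show that $\theta^2B'\leq2(T^0)'+2\widetilde T^0$. We take traces relative to $B'$, apply Lemma~\ref{lem:trace} to each $T^0_i$, and use \eqref{eq:first} and \eqref{eq:second}:
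\[
\theta^2N'\leq4(r+1)\theta N+4\theta N'\leq(8r+12)\theta N'.
\]
This contradicts $\theta=32(r+1)$.
\end{proof}

Condition \eqref{eq:twisted} is preserved when all the $F_\alpha$ are multiplied by the same polynomial. We use this to show that twisted Bernstein inequalities fail on a subspace of large dimension. The statement allows for outliers.

\begin{proposition}\label{prop:dichotomy}
Let $d\geq1$, $D:=4r^2d$, and $N:=b(r,D)$. Let $a_i>0$ and $\beta_i\in\RR^r$ be arbitrary, and assume $\bp\notin X_{r,D,n}$, so that $B$ is positive definite on $V_D$. Put $A_i:=T_i+\theta B_i$, $A:=\sum_iA_i$, and
\[
\mu_i:=\frac1N\tr_AA_i,
\]
so that $\mu$ is a probability vector. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item We have $T\geq2B$ on a subspace of $V_D$ of dimension at least $2N/\theta$.
\item For every $I\subseteq[n]$ such that $(p_i)_{i\in I}$ has no Bernstein weight of degree $d$, we have $\sum_{i\notin I}\mu_i\geq\frac1{4(r+1)}$.
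\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (b) fails for a set $I$. Let $(F_\alpha)$ be the tuple given by Proposition~\ref{prop:twisted} for $(p_i)_{i\in I}$, and use it in \eqref{eq:prime}. The space $V_{D-2rd}$ has dimension at least $N/2$.

We claim that $\theta B_i'\leq T_i'$ for $i\in I$. If $H(p_i)=0$, then $B_i'(H)=0$. Otherwise, the claim is \eqref{eq:twisted} for $\beta=\beta_i-\nabla H(p_i)/H(p_i)$, multiplied by $a_iH(p_i)^2$. Hence $A_i'\leq2T_i'$ for $i\in I$, and Lemma~\ref{lem:trace} gives
\[
\frac N2\leq\sum_i\tr_{A'}A_i'\leq2(r+1)\tr_AT+(r+1)N\sum_{i\notin I}\mu_i.
\]
The last term is smaller than $N/4$, so $\tr_AT\geq N/(8(r+1))=4N/\theta$. The eigenvalues of $T$ relative to $A$ lie in $[0,1]$. Thus at least $2N/\theta$ of them are greater than or equal to $2/\theta$. On the span of the corresponding eigenvectors we have $T\geq(2/\theta)A\geq2B$.
\end{proof}

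\section{Construction of the hypersurface}\label{sec:construction}

We keep Assumption~\ref{ass:scale}, and we fix $d\geq1$ and $D:=4r^2d$.

\subsection{Admissible tuples}

Let $\bG=(G_1,\ldots,G_k)\in V_D^k$, and let $\|\bG\|$ be the largest absolute value of its coefficients. We set $G_0:=1$ and
\[
P:=\sum_{\alpha=0}^kG_\alpha^2,\qquad P_i:=P(p_i),\qquad
\varphi_i(\beta):=\sum_{\alpha=0}^k|\nabla G_\alpha(p_i)-G_\alpha(p_i)\beta|^2.
\]
The function $\varphi_i$ is minimal at $\beta_i:=\nabla P(p_i)/(2P_i)$, and
\begin{equation}\label{eq:square}
\varphi_i(\beta_i+\gamma)=\varphi_i(\beta_i)+P_i|\gamma|^2.
\end{equation}
Lagrange's identity expresses the minimum by means of the Wronskians $W_{j\alpha\alpha'}:=G_\alpha\partial_jG_{\alpha'}-G_{\alpha'}\partial_jG_\alpha$:
\begin{equation}\label{eq:lagrange}
P_i\,\varphi_i(\beta_i)=\sum_{j=1}^r\ \sum_{0\leq\alpha<\alpha'\leq k}W_{j\alpha\alpha'}(p_i)^2.
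\end{equation}

\begin{definition}
Put $\sigma_i:=\varphi_i(\beta_i)-P_i+2$. We say that $\bG$ is \emph{admissible} if $\sigma_i>0$ for all $i$. In this case, its \emph{potential} is $\Psi(\bG):=\sum_i\log(P_i\sigma_i)$.
\end{definition}

The zero tuple is admissible, with $P_i=\sigma_i=1$ and $\Psi=0$. We will increase the potential by moving in the space of syzygies
\[
K_{\bG}:=\Big\{\bH\in V_D^k\;\Big|\;\sum_{\alpha=1}^kG_\alpha H_\alpha=0,\ \ \sum_{\alpha=1}^k\nabla G_\alpha\cdot\nabla H_\alpha=0\Big\}.
\]
Both equations are identities of polynomials. This is why the codimension of $K_\bG$ can be bounded independently of $n$.

\begin{lemma}\label{lem:step}
Assume $\bp\notin X_{r,D,n}$, and let $\bG$ be admissible. Let $T$ and $B$ be the forms of Notation~\ref{not:forms} for the weights $a_i=1/\sigma_i$ and the vectors $\beta_i$ above.
\begin{enumerate}
\item If Proposition~\ref{prop:dichotomy}~(a) holds, then there is a nonzero $\bH\in K_\bG$ with
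\begin{equation}\label{eq:direction}
\sum_\alpha T(H_\alpha)\geq2\sum_\alpha B(H_\alpha).
\end{equation}
\item Let $\bH\in K_\bG$ be nonzero and satisfy \eqref{eq:direction}. After multiplying $\bH$ by a suitable power of $2$, the tuple $\bG+\bH$ is admissible, and
\[
\sigma_i(\bG+\bH)\geq0.99\,\sigma_i(\bG),\qquad\Psi(\bG+\bH)\geq\Psi(\bG)+10^{-3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N:=b(r,D)$, and let $U$ be the subspace in Proposition~\ref{prop:dichotomy}~(a). Then $\dim U^k\geq2^{r+2}N$. The codimension of $K_\bG$ in $V_D^k$ is at most $2b(r,2D)\leq2^{r+1}N$. So $U^k\cap K_\bG\neq0$.

(2) Put $s_i:=\sum_\alpha H_\alpha(p_i)^2$ and $t_i:=\sum_\alpha|\nabla H_\alpha(p_i)-H_\alpha(p_i)\beta_i|^2$, and let
\[
\xi_i:=\frac{t_i}{\sigma_i},\qquad\eta_i:=\frac{s_i}{\sigma_i},\qquad\zeta_i:=\frac{s_i}{P_i},\qquad\rho:=\sum_i(\xi_i+\zeta_i).
\]
Inequality \eqref{eq:direction} says that $\sum_i\xi_i\geq2\sum_i\eta_i$. Since $\bp\notin X_{r,D,n}$, some $s_i$ is positive, so $\rho>0$. We multiply $\bH$ by the power of $2$ for which $1/400<\rho\leq1/100$.

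For every $\beta\in\RR^r$, the sum $\sum_{\alpha\geq1}(\nabla G_\alpha-G_\alpha\beta)\cdot(\nabla H_\alpha-H_\alpha\beta)$ equals
\[
\sum_\alpha\nabla G_\alpha\cdot\nabla H_\alpha-\beta\cdot\nabla\Big(\sum_\alpha G_\alpha H_\alpha\Big)+|\beta|^2\sum_\alpha G_\alpha H_\alpha=0.
\]
So no mixed terms appear when we pass from $\bG$ to $\bG+\bH$. We mark the quantities attached to $\bG+\bH$ with a hat. Then $\widehat P_i=P_i+s_i=P_i(1+\zeta_i)$. By \eqref{eq:square} and Cauchy--Schwarz, for every $\gamma\in\RR^r$ we have
\[
\widehat\varphi_i(\beta_i+\gamma)\geq\varphi_i(\beta_i)+P_i|\gamma|^2+t_i-2|\gamma|\sqrt{t_is_i}\geq\varphi_i(\beta_i)+t_i-\frac{t_is_i}{P_i}.
\]
Therefore $\widehat\sigma_i\geq\sigma_i(1+u_i)$, where $u_i:=\xi_i-\xi_i\zeta_i-\eta_i$. Note that $u_i\geq-\eta_i\geq-\rho/2$, which gives the bound on $\widehat\sigma_i$, and that $\sum_i|u_i|\leq3\rho/2$. Using $\log(1+u)\geq u-u^2$ for $|u|\leq1/2$, we obtain
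\begin{align*}
\widehat\Psi-\Psi&\geq\sum_i(\xi_i-\eta_i+\zeta_i)-\sum_i(\xi_i\zeta_i+u_i^2+\zeta_i^2)\\
&\geq\frac\rho2-5\rho^2\geq0.45\,\rho>10^{-3}.\qedhere
\end{align*}
\end{proof}

\subsection{From a large admissible tuple to real zeros}

Fix an integer $m\geq1$ and put $h:=\eps/m$. Let $R$ be an integer bounding the absolute values of the coordinates of the $p_i$, and let $M=M(D,R,h)$ be the number in Lemma~\ref{lem:interpolation}. We write $e_1,\ldots,e_r$ for the standard basis of $\RR^r$.

\begin{lemma}\label{lem:zeros}
Let $\bG$ be admissible with $\|\bG\|>M$. Put $L:=4rk/h=8rk\theta m$ and
\begin{align*}
Q&:=\prod_{G_\alpha\neq0}G_\alpha\cdot\prod_{j=1}^r\ \prod_{\alpha<\alpha'}\big((rk)^2W_{j\alpha\alpha'}^2-P^2\big),\\
F&:=(P-4)\prod_{j=1}^r\prod_{l=0}^LQ(x+lhe_j).
\end{align*}
Then $F$ is nonzero, has degree at most $c_rmd$, and has a real zero within $h$ of every $p_i$.
\end{lemma}

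\begin{proof}
By Lemma~\ref{lem:interpolation}, within $h$ of each $p_i$ there is a point where some $|G_\alpha|$ exceeds $2$, and hence where $P>4$. In particular $P-4\neq0$. The degree of $P$ is $2\max_\alpha\deg G_\alpha$, which is larger than the degree of any nonzero $W_{j\alpha\alpha'}$. So $Q\neq0$ and $F\neq0$. There are at most $rk^2$ Wronskians, so $\deg Q\leq5rk^2D$ and
\[
\deg F\leq2D+5r^2k^2(L+1)D\leq50r^3k^3\theta mD=c_rmd.
\]

Fix $i$. If $P_i<4$, then $P-4$ has a zero within $h$ of $p_i$ by the intermediate value theorem. Suppose that $P_i\geq4$. Admissibility gives $\varphi_i(\beta_i)>P_i-2\geq P_i/2$. By \eqref{eq:lagrange}, one of the Wronskians $W=W_{j\alpha\alpha'}$ satisfies
\[
W(p_i)^2>\frac{P_i^2}{2rk^2}\geq\frac{P_i^2}{(rk)^2}.
\]
We claim that $Q$ has a zero on the segment from $p_i$ to $p_i+4rk\,e_j$. This is clear if $(rk)^2W^2-P^2$ has one. Otherwise $|W|>P/(rk)$ on the whole segment. Then the plane vector $(G_\alpha,G_{\alpha'})$ does not vanish there. The derivative of its argument along the segment is $W/(G_\alpha^2+G_{\alpha'}^2)$, which has constant sign and absolute value greater than $1/(rk)$. So the argument changes by more than $\pi$, and $G_{\alpha'}$ vanishes somewhere on the segment. As $W\neq0$, the polynomial $G_{\alpha'}$ is nonzero, so it is a factor of $Q$. This proves the claim.

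Let $p_i+te_j$ be such a zero, with $0\leq t\leq Lh$. For $l=\lfloor t/h\rfloor$, the factor $Q(x+lhe_j)$ vanishes at $p_i+(t-lh)e_j$, which is within $h$ of $p_i$.
\end{proof}

\begin{theorem}\label{thm:duality}
For every $\bp\in(\RR^r)^n$, every $\eps>0$, and every integer $m\geq1$,
\[
\dB(\bp,\eps)\leq\dC(\bp,\eps)\leq\dR(\bp,\eps)\quad\text{and}\quad\dR(\bp,\eps/m)\leq c_rm\,\dB(\bp,\eps).
\]
\end{theorem}

\begin{proof}
The first inequality is in Proposition~\ref{prop:lowerbound}, and the second is clear. For the third, rescale as in Assumption~\ref{ass:scale} and take $d=\dB(\bp,\eps)$. If $\bp\in X_{r,D,n}$, we are done because $D\leq c_rd$. Otherwise, alternative (b) of Proposition~\ref{prop:dichotomy} fails for $I=[n]$, so (a) holds for all choices of $a_i>0$ and $\beta_i$. Starting from $\bG=0$, we can then apply Lemma~\ref{lem:step} indefinitely, and the potential tends to infinity. As $\Psi$ is bounded from above on the admissible tuples with $\|\bG\|\leq M$, we reach an admissible tuple with $\|\bG\|>M$. Now apply Lemma~\ref{lem:zeros}.
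\end{proof}

\begin{remark}
The real zero set of a polynomial may have small dimension. If $F\neq0$ has a real zero within $\eps$ of each $p_i$, then for general small $\delta>0$ the real hypersurface $F^2=\delta$ is smooth, and $F^2-\delta$ changes sign on each of the balls. So asking for a smooth real locus of dimension $r-1$ costs at most a factor $2$ in the degree.
\end{remark}

\section{The complexity of the problem}\label{sec:complexity}

\subsection{The algorithm}

Here $r$ is fixed, and ``polynomial'' refers to the binary length of $(\bp,\eps)$. We use the fact that Gaussian elimination over $\QQ$ runs in polynomial time \cite[Chapter~3]{Sch86}.

Let $d_{\max}$ be the least degree with $b(r,d_{\max})>n$. Linear algebra gives a hypersurface of that degree through all the points, so only degrees $d\leq d_{\max}$ need to be considered. We have $b(r,d_{\max})\leq(r+1)n$. By \eqref{eq:dimensions}, all the spaces of polynomials used below have dimension at most a constant times $n$.

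\begin{proposition}\label{prop:procedure}
There is a deterministic polynomial time procedure that, given rational $\bp$ and $\eps$, and $1\leq d\leq d_{\max}$, returns one of the following:
\begin{enumerate}[(i)]
\item a nonzero rational polynomial of degree at most $c_rd$ with a real zero within $\eps$ of every $p_i$;
\item a rational probability vector $\mu$ on $[n]$ such that, for every complex hypersurface of degree at most $d$, the points at distance greater than $\eps$ from it have total mass at least $\frac1{4(r+1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Rescale as in Assumption~\ref{ass:scale}, and use the notation of Section~\ref{sec:construction} with $m=1$. If a nonzero element of $V_D$ vanishes on $\bp$, return it. Otherwise, start from $\bG=0$ and repeat the following steps.
\begin{enumerate}
\item Compute a basis of $K_\bG$, and the matrix of the form $\sum_\alpha(T-2B)(H_\alpha)$ on it. Symmetric Gaussian elimination either shows that this form is negative definite or, at the first nonnegative pivot, gives a nonzero rational $\bH\in K_\bG$ satisfying \eqref{eq:direction}.
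\item If the form is negative definite, return the vector $\mu$ of Proposition~\ref{prop:dichotomy}.
\item Otherwise, scale $\bH$ as in Lemma~\ref{lem:step}. If $\|\bG+\bH\|>M$, return the polynomial given by Lemma~\ref{lem:zeros} for $\bG+\bH$.
\item Otherwise, replace $\bG$ by $\bG+\bH$ with its coefficients rounded to multiples of $2^{-\Lambda'}$, where $\Lambda'$ is specified below.
\end{enumerate}
In step (2), alternative (a) of Proposition~\ref{prop:dichotomy} fails by Lemma~\ref{lem:step}~(1), so (b) holds. By Proposition~\ref{prop:lowerbound}, the points within $\eps$ of a hypersurface of degree at most $d$ have no Bernstein weight of degree $d$. Hence $\mu$ satisfies (ii). It is rational because it is given by traces of rational matrices.

It remains to control the rounding and the number of steps. The number $\log M$ is polynomially bounded. Each $P_i\geq1$ is a quadratic function of the coefficients of $\bG$, and each $\sigma_i$ is a quartic function divided by $P_i$. So there is an explicit polynomially bounded integer $\Lambda$ such that, on the box $\|\bG\|\leq M+1$, the functions $P_i$ and $\sigma_i$ and their first derivatives are bounded by $2^\Lambda$. In particular, $\Psi\leq2n\Lambda$ for the admissible tuples in this box.

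Put $S:=4000n\Lambda+1$. We can choose a polynomially bounded $\Lambda'$ such that rounding changes $\log P_i$ and $\log\sigma_i$ by at most $1/(4000n)$ whenever $\sigma_i\geq2^{-S}$. By Lemma~\ref{lem:step} and induction, each of the first $S$ executions of step (4) preserves admissibility, divides each $\sigma_i$ by at most $2$, and increases $\Psi$ by at least $1/2000$. Since $S/2000>2n\Lambda$, step (4) is executed fewer than $S$ times. At the beginning of each repetition $\bG$ has polynomial binary length, so each repetition takes polynomial time. Finally, the polynomial in Lemma~\ref{lem:zeros} is a product of a bounded number of factors, and can be expanded in polynomial time.
\end{proof}

\begin{theorem}\label{thm:algorithm}
Given rational $\bp$ and $\eps>0$, one can compute in deterministic polynomial time:
\begin{enumerate}
\item a nonzero rational polynomial of degree at most $c_r\dC(\bp,\eps)$ with a real zero within $\eps$ of every $p_i$;
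\item for any given $d\geq1$, a nonzero rational polynomial of degree at most $c_rd$ with a real zero within $\eps$ of all but $4(r+1)t$ of the points, where $t$ is the least number of points at distance greater than $\eps$ from a complex hypersurface of degree at most $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Run Proposition~\ref{prop:procedure} for $d=1,2,\ldots$ until it returns a polynomial. Outcome (ii) implies $\dC(\bp,\eps)>d$, so this happens for some $d\leq\dC(\bp,\eps)\leq d_{\max}$.

(2) Give each point the credit $\kappa_i=1$. Run Proposition~\ref{prop:procedure} on the points with positive credit; if these are fewer than $b(r,d)$, interpolate them exactly. If we get a polynomial, return it. If we get a vector $\mu$, replace $\kappa$ by $\kappa-\lambda\mu$, with $\lambda>0$ as large as possible subject to $\kappa\geq0$, and repeat. Each round exhausts the credit of some point, so there are at most $n$ of them.

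Let $\lambda_j$ and $\mu^{(j)}$ be the data of the $j$-th round. Each $\mu^{(j)}$ depends only on a subset of the input. The $\lambda_j$ solve a triangular linear system whose coefficients are entries of the $\mu^{(j)}$. So all the numbers have polynomial length. At the end, the number of points with zero credit is at most $\sum_i(1-\kappa_i)=\sum_j\lambda_j$. If $J$ indexes the $t$ points missed by an optimal hypersurface, then
\[
t\geq\sum_{i\in J}(1-\kappa_i)=\sum_j\lambda_j\sum_{i\in J}\mu_i^{(j)}\geq\frac1{4(r+1)}\sum_j\lambda_j.\qedhere
\]
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:zeros} places a zero of $F$ on a segment joining $p_i$ either to some $p_i+he_j$ or to a point of the grid in Lemma~\ref{lem:interpolation}. So a nearby configuration on the hypersurface is obtained by isolating real roots of polynomials in one variable.
\end{remark}

\subsection{Hardness of the exact problem}

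We reduce from the following NP-complete problem \cite{GJS76}: given a simple graph on $m\geq2$ vertices and an integer $1\leq K\leq m^2$, decide whether the graph has a cut with at least $K$ edges. Let $C$ be the sum of the identity matrix and the Laplacian of the graph, and let $\delta:=1/(m+4K-2)$. Denote by $\mathcal Y$ the box of real $m\times m$ matrices $Y$ with $|Y_{ij}-(C^{-1})_{ij}|\leq\delta$ for all $i,j$. The next lemma is a quantitative form of the idea of \cite{PR93}.

\begin{lemma}\label{lem:box}
If there is a cut with at least $K$ edges, then $C^{-1}$ and $C^{-1}-\delta xx^t$ have determinants of opposite signs for some $x\in\{\pm1\}^m$. Otherwise, $\|Yv\|_\infty\geq2\delta^2\|v\|_1$ for all $Y\in\mathcal Y$ and $v\in\RR^m$.
\end{lemma}

\begin{proof}
For $x\in\{\pm1\}^m$, the number $x^tCx$ is $m$ plus four times the size of the corresponding cut. The first claim follows from
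\[
\det(C^{-1}-\delta xx^t)=(1-\delta x^tCx)\det C^{-1}.
\]
In the second case, put $\omega:=m+4K-4$. Since $C$ is positive definite, convexity and Cauchy--Schwarz give $|x^tCy|\leq\omega$ for all $x,y\in[-1,1]^m$. Thus $\|v\|_1\leq\omega\|C^{-1}v\|_\infty$, and $\|Yv\|_\infty\geq(\omega^{-1}-\delta)\|v\|_1\geq2\delta^2\|v\|_1$.
\end{proof}

We now find a singular point of a hypersurface $X_{2,d,N}$ near which the defining equation behaves like the determinant of an $m\times m$ matrix.

\begin{theorem}\label{thm:hardness}
It is NP-hard to decide, given $\bp\in(\QQ^2)^n$, a rational $\eps>0$, and $d$, whether $\dR(\bp,\eps)\leq d$.
\end{theorem}

\begin{proof}
\emph{The base configuration.} Let $u_i:=(1-i^2,2i)/(1+i^2)$ and $\ell_i:=u_i\cdot x-1$ for $1\leq i\leq2m$. We use the same symbols for the corresponding lines. They are tangent to the unit circle, no two are parallel, and no three are concurrent. Let $Z$ consist of their $\binom{2m}2$ intersection points, together with two \emph{extra} rational points on each of $\ell_1,\ldots,\ell_m$, lying on no other line. Put $d:=2m-1$. Then $N:=|Z|=m(2m+1)=b(2,d)$. From now on $i,j\in[m]$, and we write $Z_i:=Z\cap\ell_i$ and $z_{ij}:=\ell_i\cap\ell_{m+j}$.

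The kernel of the evaluation map $V_d\to\RR^Z$ has the basis
\[
\Phi_j:=\frac{\ell_1\cdots\ell_{2m}}{\ell_{m+j}},\qquad j\in[m].
\]
Indeed, on the line $\ell_{m+j}$ only $\Phi_j$ is not identically zero. So the $\Phi_j$ are independent, and any element of the kernel can be corrected by a combination of them so as to vanish at one more point of each $\ell_{m+j}$. It then has at least $d+1$ zeros on each of the $2m$ lines, hence it is zero.

As $|Z_i|=d+2$, there is a relation
\begin{equation}\label{eq:relation}
\sum_{z\in Z_i}c_{i,z}H(z)=0\quad\text{for all }H\in V_d,
\end{equation}
with all $c_{i,z}$ rational and nonzero. These $m$ relations are independent because of the extra points, so they cut out the image of the evaluation map. For $\Phi=\sum_jv_j\Phi_j$ and $z\in Z_i$, the gradient $\nabla\Phi(z)$ is a multiple of $u_i$. It vanishes if $z$ lies on two of $\ell_1,\ldots,\ell_m$, and $\nabla\Phi(z_{ij})=g_{ij}v_ju_i$ for a constant $g_{ij}\neq0$. Put $\lambda_{ij}:=c_{i,z_{ij}}g_{ij}$.

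\emph{The instance.} Call the points $z_{ij}$ and the extra points \emph{marked}. To each marked point $z$ we attach an interval $I_z=[s_z^-,s_z^+]$. It is $\{0\}$ for an extra point, and it is $\{s:|\lambda_{ij}s-(C^{-1})_{ij}|\leq\delta\}$ for $z_{ij}$. Let $R\geq1$ be an integer bounding the lengths of these intervals, and let $t>0$ be small. Put $\eps:=tR$. The configuration $\bp$ consists of the unmarked points of $Z$ and, for each marked $z\in Z_i$, the two points
\[
z+t(s_z^-+R)u_i,\qquad z+t(s_z^+-R)u_i.
\]
For $s\in I_z$, the point $z+tsu_i$ is within $\eps$ of both of them.

All the data other than $t$ can be chosen of length polynomial in $m$. The constants implicit in $O(\cdot)$ below come from these data by arithmetic operations and linear algebra, so they are bounded by $2^{\mathrm{poly}(m)}$. Hence all the smallness requirements on $t$ are met by $t=2^{-\mathrm{poly}(m)}$ for a suitable fixed polynomial.

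\emph{Suppose that there is a cut with at least $K$ edges.} For $Y\in\mathcal Y$, move each $z_{ij}$ to $z_{ij}+t(Y_{ij}/\lambda_{ij})u_i$, and leave the other points of $Z$ fixed. Every point of $\bp$ is within $\eps$ of this new configuration. Choose a basis of $V_d$ ending with the $\Phi_j$, and coordinates on $\RR^Z$ ending with the relations \eqref{eq:relation}, such that the evaluation matrix of $Z$ is $\mathrm{diag}(\mathrm{Id}_{N-m},0)$. The evaluation matrix of the new configuration is
\[
\begin{pmatrix}\mathrm{Id}+O(t)&O(t)\\O(t)&tY+O(t^2)\end{pmatrix},
\]
with determinant $t^m(\det Y+O(t))$. The two matrices of Lemma~\ref{lem:box} lie in $\mathcal Y$ and have polynomial length. So, for small $t$, this determinant changes sign on the segment joining them. Where it vanishes, the new configuration lies on a real curve of degree at most $d$. Thus $\dR(\bp,\eps)\leq d$.

\emph{Suppose that there is no such cut.} Assume that some $F\in V_d$, with largest coefficient of absolute value $1$, has a real zero within $\eps$ of each point of $\bp$. Then $F(z)=O(t)$ for all $z\in Z$. So $F=\Phi+O(t)$, where $\Phi=\sum_jv_j\Phi_j$ and $\|v\|_1^{-1}=O(1)$.

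Let $z\in Z_i$, and write $\nabla\Phi(z)=g_zu_i$. If $z+ty$ is one of the given zeros near $z$, then
\[
F(z)=-t\,g_z\,(u_i\cdot y)+O(t^2).
\]
For unmarked $z$ we have $g_z=0$, so $F(z)=O(t^2)$. For marked $z$, this formula holds for two vectors $y,y'$ with $u_i\cdot y\geq s_z^-$ and $u_i\cdot y'\leq s_z^+$. Some $s_z\in I_z$ lies between these two numbers, so $F(z)=-tg_zs_z+O(t^2)$. Put $Y_{ij}:=\lambda_{ij}s_{z_{ij}}$. Then $Y\in\mathcal Y$, and \eqref{eq:relation} applied to $F$ gives $Yv=O(t)$. For small $t$, this contradicts Lemma~\ref{lem:box}. Thus $\dR(\bp,\eps)>d$.
\end{proof}

\section{Applications and examples}\label{sec:applications}

The results of this section concern arbitrary sets $E\subseteq\RR^r$. The polynomials in the unit sphere of $V_D$ that have a zero in a given closed ball form a compact set. So $E$ lies within $\eps$ of a real hypersurface of degree at most $D$ as soon as all its finite subsets do. We may therefore assume in the proofs that $E$ is finite and nonempty.

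\subsection{The finiteness principle}

\begin{theorem}\label{thm:finiteness}
Let $d\geq1$. Suppose that every subset of $E$ with at most $b(r,2d)$ points lies within $\eps$ of a complex hypersurface of degree at most $d$. Then $E$ lies within $\eps$ of a real hypersurface of degree at most $c_rd$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:lowerbound}, none of these subsets has a Bernstein weight of degree $d$. By Lemma~\ref{lem:support}, neither does $E$. We conclude by Theorem~\ref{thm:duality}.
\end{proof}

\begin{remark}\label{rmk:sharp}
Any $b(r,d)-1$ points lie on a hypersurface of degree $d$, whereas $\RR^r$ is not within $\eps$ of any hypersurface. So the number $b(r,2d)\leq2^rb(r,d)$ cannot be replaced by anything smaller than $b(r,d)$.

Also, no bound on the size of the subsets gives a finiteness principle for $\dR$ without loss. Deleting a vertex from a regular polygon with an odd number of vertices strictly decreases its width. So, for a suitable $\eps$, every proper subset of the vertices is within $\eps$ of a real line, but the whole set is not.
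\end{remark}

\subsection{Degree reduction}

Suppose that we are given $s$ slabs, and consider the points that lie in at least $j$ of them. A random sample of the slabs covers $n$ such points with $O((s/j)\log n)$ slabs. The next result removes the logarithm, by allowing a hypersurface that is not a union of hyperplanes. Degree reduction for tubes in $\RR^3$, in a different form, was studied by Guth \cite{Gut16}.

\begin{corollary}
Consider finitely many real or complex hypersurfaces whose degrees add up to $\Delta$, and let $j\geq1$. The set of points of $\RR^r$ within $\eps$ of at least $j$ of them lies within $\eps$ of a real hypersurface of degree at most $3rc_r\Delta/j$.
\end{corollary}

\begin{proof}
The weights $1/j$ define a fractional cover of degree $\Delta/j$. Apply Proposition~\ref{prop:lowerbound} and Theorem~\ref{thm:duality}.
\end{proof}

\subsection{The set where a logarithmic derivative is large}

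For a real-rooted polynomial $F$ of degree $d$ in one variable, Boole's lemma says that the set $\{|F|\leq\eps|F'|\}$ has length $2d\eps$ (see \cite{Loo46}). In several variables, the corresponding set is close to a hypersurface. By Example~\ref{ex:power}, this hypersurface is in general not $F=0$.

\begin{corollary}
Let $F$ be a complex polynomial of degree $d\geq1$. The set $\{x\in\RR^r:|F(x)|\leq\eps|\nabla F(x)|\}$ lies within $\eps$ of a real hypersurface of degree at most $c_rd$.
\end{corollary}

\begin{proof}
On a finite subset, the real or the imaginary part of $F$ violates \eqref{eq:bernstein} for any given weight. So $\dB\leq d$, and Theorem~\ref{thm:duality} applies.
\end{proof}

\subsection{Point configurations in projective space}

Theorems~\ref{thmA} and \ref{thmC} also hold in $\PP^r(\RR)$ with the Fubini--Study distance, with larger constants depending only on $r$. Indeed, divide the points among the $r+1$ standard charts, so that all their affine coordinates have absolute value at most $1$. There are $\eps_0>0$ and an integer $m$, depending only on $r$, with the following property. For $\eps\leq\eps_0$, the real or complex Fubini--Study ball of radius $\eps$ around such a point contains the Euclidean ball of radius $\eps/m$, and is contained in the one of radius $m\eps$. In each chart we work at scale $m\eps$ and apply Lemma~\ref{lem:zeros} with $m^2$ in place of $m$, which affects neither the proof of Proposition~\ref{prop:procedure} nor that of Theorem~\ref{thm:finiteness}. We then multiply the homogenizations of the resulting polynomials. For $\eps>\eps_0$, a fixed union of hyperplanes passes within $\eps$ of every point.

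\medskip

We have not tried to optimize $c_r$, and the algorithm is not meant to be practical as it stands. The following problems remain.

\begin{question}
Can $c_r$ be replaced by a polynomial in $r$? Is there a polynomial time approximation scheme for $\dR(\bp,\eps)$ when $r$ is fixed? Do Theorems~\ref{thmA} and \ref{thmC} have analogues for points of $\CC^r$, or for varieties of higher codimension?
\end{question}

\appendix

\section{Quadratic forms and interpolation}\label{sec:appendix}

Let $A$ be a positive definite quadratic or Hermitian form on a finite-dimensional space $V$. For another form $q$, we put $\tr_Aq:=\sum_lq(v_l)$, where $(v_l)$ is any $A$-orthonormal basis. This is the sum of the eigenvalues of $q$ relative to $A$. It is linear and increasing in $q$, and $\tr_AA=\dim V$. Simultaneous diagonalization gives the following facts.
\begin{enumerate}
\item If $q\geq0$, then $q\leq(\tr_Aq)A$.
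\item If $0\leq q\leq tA$, then $\tr_Aq\leq t\cdot\operatorname{rank}q$.
\item If $q\leq A$, and $q\leq0$ on a subspace of codimension $c$, then $\tr_Aq\leq c$.
\end{enumerate}

\begin{lemma}\label{lem:alternative}
Let $\mathcal Q$ be a set of quadratic forms on a nonzero finite-dimensional real vector space $V$. Suppose that no finite nonnegative combination of elements of $\mathcal Q$ is negative definite. Then there are finitely many $v_\alpha\in V$, not all zero, such that $\sum_\alpha q(v_\alpha)\geq0$ for all $q\in\mathcal Q$.
\end{lemma}

\begin{proof}
The convex cone generated by $\mathcal Q$ is disjoint from the open convex cone of negative definite forms. So there is a nonzero linear functional that is nonnegative on the former and nonpositive on the latter. A functional that is nonnegative on positive definite forms is given by a positive semidefinite matrix, hence it has the shape $q\mapsto\sum_\alpha q(v_\alpha)$.
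\end{proof}

\begin{lemma}\label{lem:interpolation}
Let $D\geq1$ and $0<h\leq1$, and let $p\in\RR^r$ have coordinates of absolute value at most $R$. The grid $p+\frac h{rD}\{0,\ldots,D\}^r$ lies within $h$ of $p$. If $G\in V_D$ satisfies $|G|\leq2$ on this grid, then its coefficients have absolute value at most
\[
M(D,R,h):=2(D+1)^r\Big(\frac{rD(R+2)}h\Big)^{rD}.
\]
\end{lemma}

\begin{proof}
The grid has diameter $h/\sqrt r$. Expand $G$ by Lagrange interpolation on it. Each of the $(D+1)^r$ Lagrange polynomials is a product of $rD$ factors $(x_j-y)/(y'-y)$, with $|y|\leq R+1$ and $|y'-y|\geq h/(rD)$. The sum of the absolute values of the coefficients is submultiplicative, and it is at most $rD(R+2)/h$ for each factor.
\end{proof}

\begin{thebibliography}{BKSW18}

\bibitem[AFT08]{AFT08}
J.~Abbott, C.~Fassino, and M.-L. Torrente.
\newblock Stable border bases for ideals of points.
\newblock {\em J. Symbolic Comput.}, 43:883--894, 2008.

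\bibitem[BE85]{BE85}
R.~Bar-Yehuda and S.~Even.
\newblock A local-ratio theorem for approximating the weighted vertex cover problem.
\newblock {\em Ann. Discrete Math.}, 25:27--45, 1985.

\bibitem[BF81]{BF81}
J.~Beck and T.~Fiala.
\newblock ``Integer-making'' theorems.
\newblock {\em Discrete Appl. Math.}, 3:1--8, 1981.

\bibitem[BKSW18]{BKSW18}
P.~Breiding, S.~Kali\v{s}nik, B.~Sturmfels, and M.~Weinstein.
\newblock Learning algebraic varieties from samples.
\newblock {\em Rev. Mat. Complut.}, 31:545--593, 2018.

\bibitem[BM03]{BM03}
S.~Burer and R.~D.~C. Monteiro.
\newblock A nonlinear programming algorithm for solving semidefinite programs via low-rank factorization.
\newblock {\em Math. Program.}, 95:329--357, 2003.

\bibitem[BSVZ24]{BSVZ24}
G.~Blekherman, R.~Sinn, M.~Velasco, and S.~Zhang.
\newblock Spurious local minima in nonconvex sum-of-squares optimization, 2024.
\newblock arXiv:2411.02208.

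\bibitem[CMS22]{CMS22}
A.~Caminata, H.-B. Moon, and L.~Schaffler.
\newblock Determinantal varieties from point configurations on hypersurfaces, 2022.
\newblock arXiv:2211.13177.

\bibitem[EK95]{EK95}
A.~Edelman and E.~Kostlan.
\newblock How many zeros of a random polynomial are real?
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 32:1--37, 1995.

\bibitem[Fef05]{Fef05}
C.~Fefferman.
\newblock A sharp form of Whitney's extension theorem.
\newblock {\em Ann. of Math. (2)}, 161:509--577, 2005.

\bibitem[FK09]{FK09}
C.~Fefferman and B.~Klartag.
\newblock Fitting a $C^m$-smooth function to data. I, {\em Ann. of Math. (2)}, 169:315--346, 2009; II, {\em Rev. Mat. Iberoam.}, 25:49--273, 2009.

\bibitem[FT10]{FT10}
C.~Fassino and M.-L. Torrente.
\newblock Simple approximate varieties for sets of empirical points, 2010.
\newblock arXiv:1008.0274.

\bibitem[G\"af20]{Gaf20}
O.~G\"afvert.
\newblock Computational complexity of learning algebraic varieties.
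\newblock {\em Adv. in Appl. Math.}, 121:102100, 2020.

\bibitem[GJS76]{GJS76}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
\newblock Some simplified NP-complete graph problems.
\newblock {\em Theoret. Comput. Sci.}, 1:237--267, 1976.

\bibitem[GK70]{GK70}
I.~C. Gohberg and M.~G. Kre\u{\i}n.
\newblock {\em Theory and applications of Volterra operators in Hilbert space}.
\newblock Amer. Math. Soc., Providence, RI, 1970.

\bibitem[Gut16]{Gut16}
L.~Guth.
\newblock Degree reduction and graininess for Kakeya-type sets in $\RR^3$.
\newblock {\em Rev. Mat. Iberoam.}, 32:447--494, 2016.

\bibitem[HKPP09]{HKPP09}
D.~Heldt, M.~Kreuzer, S.~Pokutta, and H.~Poulisse.
\newblock Approximate computation of zero-dimensional polynomial ideals.
\newblock {\em J. Symbolic Comput.}, 44:1566--1591, 2009.

\bibitem[KH19]{KH19}
H.~Kera and Y.~Hasegawa.
\newblock Gradient boosts the approximate vanishing ideal, 2019.
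\newblock arXiv:1911.04174.

\bibitem[Lan67]{Lan67}
H.~J. Landau.
\newblock Necessary density conditions for sampling and interpolation of certain entire functions.
\newblock {\em Acta Math.}, 117:37--52, 1967.

\bibitem[Loo46]{Loo46}
L.~H. Loomis.
\newblock A note on the Hilbert transform.
\newblock {\em Bull. Amer. Math. Soc.}, 52:1082--1086, 1946.

\bibitem[LRST25]{LRST25}
A.~Lerario, P.~Roos~Hoefgeest, M.~Scolamiero, and A.~Tamai.
\newblock Testing the variety hypothesis, 2025.
\newblock arXiv:2507.16705.

\bibitem[LYP22]{LYP22}
B.~Legat, C.~Yuan, and P.~A. Parrilo.
\newblock Low-rank univariate sum of squares has no spurious local minima, 2022.
\newblock arXiv:2205.11466.

\bibitem[PR93]{PR93}
S.~Poljak and J.~Rohn.
\newblock Checking robust nonsingularity is NP-hard.
\newblock {\em Math. Control Signals Systems}, 6:1--9, 1993.

\bibitem[Sch86]{Sch86}
A.~Schrijver.
\newblock {\em Theory of linear and integer programming}.
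\newblock John Wiley \& Sons, Chichester, 1986.

\bibitem[Tam26]{Tam26}
A.~Tamai.
\newblock Testing algebraic complete intersections, 2026.
\newblock arXiv:2610.12288.

\bibitem[Tau91]{Tau91}
G.~Taubin.
\newblock Estimation of planar curves, surfaces, and nonplanar space curves defined by implicit equations with applications to edge and range image segmentation.
\newblock {\em IEEE Trans. Pattern Anal. Mach. Intell.}, 13:1115--1138, 1991.

\end{thebibliography}

\end{document}
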